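\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[All scaling limits near explosion]{All scaling limits near explosion\\ in continuous-time Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which continuous-time Galton--Watson trees, conditioned on their explosion time, have a scaling limit near explosion. Let $f$ be the offspring generating function. We allow arbitrary deterministic changes of time and arbitrary monotone changes of space, and prove that a nontrivial limit exists if and only if $1-x-f(1-x)$ is regularly varying at zero with some index $\alpha\in[0,1]$. This happens if and only if a single number converges: the probability that three particles sampled just before explosion have a binary family tree.

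For every $\alpha\in[0,1]$ we prove that the population size and the genealogy of a sample converge jointly in the Skorokhod topology. For $\alpha\in(0,1)$ the limit is the process that Harris, Johnston and Pardo obtained in the sense of finite-dimensional distributions, together with its time-changed Beta-coalescent. For $\alpha=1$ it is a branching process with immigration with exponential marginals and Bolthausen--Sznitman genealogy. For $\alpha=0$ it is a function of the age process of a Poisson process, and the genealogy is a star.
\end{abstract}
\maketitle

\section{Introduction and overview}

\subsection{Explosive branching processes}
Start a population from one particle. Let every particle die at unit rate and be replaced by an independent number of children distributed as $K$, where $K<\infty$ and $\bP(K=j)=p_j$ for $j\ge0$. Write $N_t$ for the population size at time $t$, let $f(s)=\bE[s^K]$, and set
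\[
\Phi(x):=1-x-f(1-x),\qquad x\in[0,1].
\]
The population becomes infinite in finite time with positive probability exactly when $\Phi$ is positive near zero and $\int_{0+}\dd x/\Phi(x)<\infty$; see \cite[Chapter III]{AN}. We call such an offspring law \emph{explosive}, and we consider only explosive laws. Let $\tau$ be the explosion time and $E(t):=\bP(\tau\le t)$.

Harris, Johnston and Pardo \cite{HJP} recently studied the last moments before explosion. They assume that $p_0=0$ and that $\Phi$ is regularly varying at zero with index $\alpha\in(0,1)$. Their main theorem \cite[Theorem 2.3]{HJP} says that, given $\tau=T$, the process
\[
\bigl(E(\eps e^{-t})N_{T-\eps e^{-t}}\bigr)_{t\in\R}
\]
converges in finite-dimensional distributions, as $\eps\downarrow0$, to a stationary continuous-state branching process with immigration (CBI) with Gamma$(\alpha,1)$ marginals. They also show that a sample drawn from this CBI has a time-changed Beta$(2-\alpha,\alpha)$-coalescent as its genealogy.

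\subsection{Goal of the present article}
That theorem raises four questions.
\begin{enumerate}
\item \textbf{The range of the index.} Explosive laws also occur with $\alpha=0$ and with $\alpha=1$. What happens there?
\item \textbf{Paths.} Does the population converge as a random path?
\item \textbf{Genealogy.} Is the coalescent of the CBI the limit of the genealogies of samples from the trees? This is explicitly left unproved in \cite[Section 2.3]{HJP}.
\item \textbf{Necessity.} Could a law that is not regularly varying have a limit, perhaps on a different time scale or after a nonlinear normalisation?
\end{enumerate}
We answer all four, for arbitrary explosive laws, including those with $p_0>0$.

\subsection{Overview of our main results}
For $\alpha\in(0,1]$ the right time variable is the logarithm of $E'/E$, evaluated at the time remaining until explosion. In this variable the rescaled population converges in the Skorokhod topology (Theorem \ref{thm:pop}). No second-order condition is needed at $\alpha=1$. For $\alpha=0$ the right time variable is $-\log E'$ and the normalisation is nonlinear (Theorem \ref{thm:zero}). In every case the genealogy of a sample converges jointly with the population (Theorem \ref{thm:gen}).

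Our final result, Theorem \ref{thm:class}, says that this list is complete. Without regular variation, no deterministic change of time and monotone change of space produces a nontrivial limit, and even the shape of the family tree of three particles fails to converge.

\subsection{Overview of this article}
Section \ref{sec:results} states the results and discusses earlier work. Section \ref{sec:fixed} collects exact formulas for the conditioned tree. We prove the limit theorems for the population in Section \ref{sec:pop} and for the genealogy in Section \ref{sec:gen}. Section \ref{sec:class} proves the classification.

\section{Main results and further discussion}\label{sec:results}

\subsection{Conditioning, regular variation and the clock}
Let $(\mathcal F_t)$ be the filtration of the tree. As in \cite{HJP}, the law $\bP^T$ of the tree conditioned on $\tau=T$ is given by
\begin{equation}\label{eq:density}
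\frac{\dd\bP^T}{\dd\bP}\Big|_{\mathcal F_t}
=N_t\,(1-E(T-t))^{N_t-1}\,\frac{E'(T-t)}{E'(T)},\qquad t<T,
\end{equation}
with the value zero when $N_t=\infty$. Under $\bP^T$, one particle at each time has the descendants that explode at time $T$. These particles form a line of descent called the \emph{spine}.

We say that $(\mathrm R_\alpha)$ holds if
\[
\lim_{x\downarrow0}\Phi(ax)/\Phi(x)=a^\alpha\qquad\text{for all }a>0.
\]
Since $\Phi$ is concave, only $\alpha\in[0,1]$ can occur, and $(\mathrm R_\alpha)$ is equivalent to $x\Phi'(x)/\Phi(x)\to\alpha$. Write $\bar p(n):=\bP(K>n)$. By \cite[Corollary 8.1.7]{BGT}, for $\alpha<1$ the condition says that $\bar p$ is regularly varying with index $-\alpha$, and then $\Phi(1/n)\sim\Gamma(1-\alpha)\bar p(n)$. For $\alpha=1$ it says that $\bE[K\wedge n]$ is slowly varying.

\begin{definition}[Clocks]
Assume $(\mathrm R_\alpha)$. Put $\Theta:=E'/E$ if $\alpha>0$, and $\Theta:=1/E'$ if $\alpha=0$. A \emph{clock} assigns to each small $\eps>0$ a continuous, strictly decreasing map $t\mapsto\eps_t$ from $\R$ to $(0,\infty)$, with $\eps_0=\eps$, such that for each $t$
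\[
\eps_t\to0\qquad\text{and}\qquad \Theta(\eps_t)/\Theta(\eps)\to e^t\qquad\text{as }\eps\downarrow0.
\]
\end{definition}

Clocks exist because $\Theta$ is continuous and strictly decreasing near zero, with $\Theta(0+)=\infty$. By monotonicity, both limits are locally uniform in $t$. If $\alpha\in(0,1)$, Karamata's theorem gives $\Theta(\eps)\sim1/((1-\alpha)\eps)$, so the time change $\eps_t=\eps e^{-t}$ of \cite{HJP} is a clock.

In Theorems \ref{thm:pop}, \ref{thm:zero} and \ref{thm:gen} we fix a clock and work under $\bP^T$. There $T$ may be fixed, or may depend on $\eps$ in any way such that, for each $t$, we have $T>\eps_t$ for all small $\eps$. We set $N_s=1$ for $s<0$. The Skorokhod topology is the $J_1$ topology on compact time intervals.

\subsection{The population size}
For $\alpha\in(0,1]$ and $t,\theta\geq0$, put
\[
u_t(\theta):=
\begin{cases}
\bigl(1+e^{-t}((1+\theta)^{1-\alpha}-1)\bigr)^{1/(1-\alpha)}-1,&\alpha<1,\\
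(1+\theta)^{e^{-t}}-1,&\alpha=1.
\end{cases}
\]
Let $Z=(Z_t)_{t\in\R}$ be the stationary c\`adl\`ag Markov process with Gamma$(\alpha,1)$ marginals and
\begin{equation}\label{eq:Zsemigroup}
\bE[e^{-\theta Z_{s+t}}\mid Z_s=z]=e^{-zu_t(\theta)}\Bigl(\frac{1+u_t(\theta)}{1+\theta}\Bigr)^{\alpha}.
\end{equation}
It is a CBI in the sense of \cite{KW}. With $C_\alpha:=\alpha/\Gamma(2-\alpha)$, its generator is
\begin{equation}\label{eq:generator}
\begin{split}
\mathcal Lh(z)=-zh'(z)&+C_\alpha z\int_0^\infty\bigl(h(z+u)-h(z)-uh'(z)\bigr)u^{-1-\alpha}e^{-u}\,\dd u\\
&+C_\alpha\int_0^\infty\bigl(h(z+u)-h(z)\bigr)u^{-\alpha}e^{-u}\,\dd u.
\end{split}
\end{equation}
For $\alpha<1$ this is the process of \cite{HJP}. For $\alpha=1$ the branching mechanism is $(1+\theta)\log(1+\theta)$, the immigration is a gamma subordinator, and the paths have infinite variation.

\begin{thm}\label{thm:pop}
Assume $(\mathrm R_\alpha)$ with $\alpha\in(0,1]$, and set
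\[
Z^\eps_t:=E(\eps_t)\,N_{T-\eps_t}.
\]
Then $Z^\eps$ converges in distribution to $Z$ in the Skorokhod topology as $\eps\downarrow0$.
\end{thm}

For example, if $\bar p(n)\sim n^{-1}(\log n)^\beta$ with $\beta>0$, then $\alpha=1$ and $\eps_t=\eps e^{-\beta t/(1+\beta)}$ is a clock. The case $\alpha=1$ also covers lacunary laws, such as $\bP(K=2^j)\propto j2^{-j}$, whose tails are not regularly varying.

For $\alpha=0$, take a Poisson process on $\R\times(0,\infty)$ with intensity $\dd t\,e^{-w}\dd w$. Let $\zeta(t)$ be the time of its last point in $(-\infty,t]$, and define
\[
Z_t:=e^{-(t-\zeta(t))}.
\]
This stationary Markov process has uniform marginals. It decays exponentially and is reset to $1$ at unit rate.

\begin{thm}\label{thm:zero}
Assume $(\mathrm R_0)$. Let $T-\eps_{t_i}$ be the times at which the spine particle dies, and let $K_i$ be the corresponding numbers of children. The following hold as $\eps\downarrow0$.
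\begin{enumerate}
\item The points $(t_i,E(\eps_{t_i})K_i)$ converge in distribution, on $I\times(0,\infty)$ for each compact interval $I$, to the Poisson process above.
\item Let $K(t)$ be the size of the last spinal litter born by time $T-\eps_t$. Then $N_{T-\eps_t}/K(t)\to1$ in probability, locally uniformly in $t$.
\item Jointly with \textup{(1)}, the process
\[
Z_t^\eps:=E'(\eps_t)\big/\,\bar p(N_{T-\eps_t})
\]
converges in distribution to $Z$ in the Skorokhod topology.
\end{enumerate}
\end{thm}

For example, if $\bar p(n)\sim1/\log n$, then $\eps_t=\eps^{\exp(t)}$ is a clock, and $\log N_{T-\eps}/\log(1/\eps)$ is asymptotically uniform on $[0,1]$.

\subsection{The genealogy of a sample}
Fix $k\ge2$ and choose $k$ distinct particles uniformly at time $T-\eps$. This is possible with probability tending to one. For $t\ge0$, let $\pi^\eps_t$ be the partition of $\{1,\dots,k\}$ that groups the sampled particles by their ancestor just before time $T-\eps_{-t}$. Put $R^\eps_t:=Z^\eps_{(-t)-}$ and $R_t:=Z_{(-t)-}$.

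For $\alpha\in(0,1]$ we define the limit $\pi$ as in \cite[Definition 2.4]{HJP}. Start from singletons. Given $R$, at each jump mark every block independently with probability $v=1-R_t/R_{t-}$, and merge the marked blocks. For $\alpha=0$, let all the singletons merge at the first jump of $R$.

\begin{thm}\label{thm:gen}
Assume $(\mathrm R_\alpha)$ with $\alpha\in[0,1]$. Then $(R^\eps,\pi^\eps)$ converges in distribution to $(R,\pi)$ in the Skorokhod topology on $[0,\infty)$. Moreover:
\begin{enumerate}
\item if $\alpha\in(0,1)$, then $\pi$ is a Beta$(2-\alpha,\alpha)$-coalescent run at speed $\Gamma(1+\alpha)R_t^{1-\alpha}$;
\item if $\alpha=1$, then $\pi$ is the Bolthausen--Sznitman coalescent;
\item if $\alpha=0$, then $\pi$ is the star-shaped coalescent with unit rate.
\end{enumerate}
\end{thm}

The identification in (1) is \cite[Theorem 2.5]{HJP}; what is new there is the convergence. Given $\mathcal F_{T-\eps}$, the spine particle is uniform among the living particles. Applying the theorem with $k+1$ in place of $k$ therefore gives convergence of the sample together with the spine, which is the two-colour genealogy of \cite{HJP}.

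\subsection{The classification}
We use a deliberately broad notion of limit.

\begin{definition}[Scaling limits]\label{def:limit}
Fix $T>0$. A real-valued process $(W_t)_{t\ge0}$ is a \emph{nontrivial scaling limit near explosion} if both of the following hold.
\begin{enumerate}
\item There are deterministic nonincreasing maps $\sigma_\eps:[0,\infty)\to(0,\eps]$ with $\sigma_\eps(0)=\eps$, and deterministic nondecreasing maps $h_{\eps,t}:\mathbb N\to\R$, such that under $\bP^T$
\[
\bigl(h_{\eps,t}(N_{T-\sigma_\eps(t)})\bigr)_{t\ge0}\Longrightarrow (W_t)_{t\ge0}
\]
in finite-dimensional distributions as $\eps\downarrow0$.
\item $W$ is continuous in probability, its marginals have no atoms, and for some $t>0$ the variable $W_t$ is not almost surely a nondecreasing function of $W_0$.
\end{enumerate}
\end{definition}

Condition (2) excludes time changes that run too fast, normalisations that collapse the population size to atoms, and time changes that run too slowly. We do not assume that $W$ is stationary or Markov.

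The \emph{shape} of a sample is the sequence of distinct partitions seen as its ancestry is traced backwards. A sample of three is \emph{binary} if its first merger involves only two lineages. Neither notion refers to a normalisation or a clock.

\begin{thm}\label{thm:class}
Fix any explosive offspring law and any $T>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\mathrm R_\alpha)$ holds for some $\alpha\in[0,1]$.
\item[(b)] There is a nontrivial scaling limit near explosion.
\item[(c)] For each $k$, the shape of a $k$-sample taken at time $T-\eps$ converges in distribution under $\bP^T$ as $\eps\downarrow0$.
\item[(d)] The $\bP^T$-probability that a $3$-sample taken at time $T-\eps$ is binary converges as $\eps\downarrow0$.
\end{enumerate}
In that case the limit in \textup{(d)} is $3\alpha/(2+2\alpha)$. Every nontrivial scaling limit then has the finite-dimensional distributions of $(h_t(Z_{\vartheta(t)}))_{t\ge0}$ for some nondecreasing deterministic functions $h_t$ and $\vartheta$, where $Z$ is the process of index $\alpha$ defined above.
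\end{thm}

For instance, the explosive law $\bP(K=2^j)\propto2^{-j/2}$ has no nontrivial scaling limit near explosion.

\subsection{Related work}
The closest work is \cite{HJP}. From it we take the conditioning \eqref{eq:density}, the spine decomposition, the transition formula in Lemma \ref{lem:trans}, and, for $\alpha\in(0,1)$, the limit process and its time reversal. Earlier limit theorems for explosive Markov branching processes are due to Pakes \cite{Pakes} and to Sagitov \cite{Sagitov}, who estimates the population close to its explosion time. Our contribution concerns paths, genealogies and necessity, and we do not claim priority for one-dimensional limit laws. For explosion in continuous state space, see Labb\'e \cite{Labbe} and Li and Zhou \cite{LZ}.

The marginals of the conditioned process are close to an exponential family. Balkema, Kl\"uppelberg and Resnick \cite{BKR} showed that the affine limits of such families are gamma or normal. Under monotone normalisations, a single marginal carries no information, and our proof of necessity uses the dependence between two times. Behind Theorem \ref{thm:zero} is Darling's observation \cite{Darling} that a sum with slowly varying tails is dominated by its largest term. Foucart and Ma \cite{FM} obtain extremal processes from nonlinear normalisations of branching processes with infinite mean.

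Coalescents with multiple mergers are treated in \cite{Pitman}. Bertoin and Le Gall \cite{BLG} connected the Bolthausen--Sznitman coalescent to Neveu's branching process. Birkner et al.\ \cite{Birkner} connected Beta-coalescents to stable branching, and Foucart and H\'enard \cite{FH} added immigration. The integral representation of uniform sampling in Section \ref{sec:three} is the device used by Johnston \cite{Johnston} and by Johnston and Lambert \cite{JL}.

\section{Fixed-time properties of the conditioned tree}\label{sec:fixed}

Nothing in this section assumes regular variation.

\subsection{Generating functions}
Let $x_*\in(0,1]$ be the survival probability, so that $\Phi>0$ on $(0,x_*)$. For $x$ in this interval put
\[
\ell(x):=\frac{\Phi(x)}x,\qquad G(x):=\int_0^x\frac{\dd y}{\Phi(y)}.
\]
Since $\Phi'(x)=f'(1-x)-1$, the function $\Phi$ is strictly concave and $\Phi'$ is convex. Also $\ell$ is strictly decreasing, $-1\le\Phi'\le\ell$, and $\ell(0+)=\Phi'(0+)=\infty$. Fix $\bar x>0$ such that $\Phi'>0$ on $(0,\bar x]$. Then
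\begin{equation}\label{eq:concave}
1\wedge a\le\Phi(ax)/\Phi(x)\le1\vee a\qquad\text{if }x,ax\le\bar x.
\end{equation}

Let $V_t(\lambda):=1-\bE[(1-\lambda)^{N_t}]$. The backward equation is $\partial_tV_t=\Phi(V_t)$ with $V_0(\lambda)=\lambda$. Hence $E=G^{-1}$, $E'=\Phi(E)$, and for $\lambda\in(0,x_*)$
\begin{equation}\label{eq:V}
V_t(\lambda)=E(t+G(\lambda)),\qquad V_t'(\lambda)=\Phi(V_t(\lambda))/\Phi(\lambda).
\end{equation}

We index time by the \emph{level} $x=E(T-t)$, which decreases to zero as $t\uparrow T$, and write
\[
M(x):=N_{T-G(x)},\qquad 0<x\le E(T).
\]
A change $\dd x$ in level takes time $\dd x/\Phi(x)$. When a clock is given we write $x_t:=E(\eps_t)$. Thus $\Theta(\eps_t)=\ell(x_t)$ if $\alpha>0$, and $\Theta(\eps_t)=1/\Phi(x_t)$ if $\alpha=0$.

\subsection{The spine and the transition probabilities}
The density \eqref{eq:density} is a sum of equal terms, one for each choice of the spine particle. This gives the spine decomposition \cite[Proposition 3.4]{HJP}, whose proof does not use the form of $f$. Particles behave independently, and at level $x$ a particle dies leaving $j$ children at rate
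\begin{equation}\label{eq:rates}
p_j(1-x)^{j-1}\quad\text{off the spine},\qquad\qquad jp_j(1-x)^{j-1}\quad\text{on the spine}.
\end{equation}
A uniformly chosen child continues the spine. When the population is $n$, deaths with $j$ children thus occur at total rate $(n+j-1)p_j(1-x)^{j-1}$.

\begin{lemma}\label{lem:trans}
Let $0<y\le x\le E(T)$ and $\theta\ge0$. Suppose that $\lambda:=1-e^{-\theta}(1-y)<x_*$, and define $v$ by
\[
\int_x^v\frac{\dd z}{\Phi(z)}=\int_y^\lambda\frac{\dd z}{\Phi(z)}=:\delta.
\]
Then
\begin{equation}\label{eq:trans}
\bE^T\bigl[e^{-\theta(M(y)-1)}\mid M(x)=n\bigr]
=\Bigl(\frac{1-v}{1-x}\Bigr)^{n-1}\frac{\Phi(y)\Phi(v)}{\Phi(\lambda)\Phi(x)}.
\end{equation}
Each factor $(1-v)/(1-x)$ is the Laplace transform of the family of one nonspine particle. Moreover,
\begin{equation}\label{eq:marg}
\bE^T\bigl[e^{-\theta(M(y)-1)}\bigr]=\frac{\Phi(y)}{\Phi(\lambda)}\,e^{\omega},\qquad|\omega|\le\delta\bigl(1+\ell(E(T))\bigr),
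\end{equation}
and for all small $y$, uniformly in $T$,
\begin{equation}\label{eq:mean}
\bE^T[yM(y)]\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=G(x)-G(y)$, so that $v=V_t(\lambda)$. Starting from $n$ particles under $\bP$, the expectation of $N_t(1-\lambda)^{N_t-1}$ is $n(1-v)^{n-1}V_t'(\lambda)$. Now \eqref{eq:density} and \eqref{eq:V} give \eqref{eq:trans}. A nonspine family is an ordinary tree conditioned not to explode by time $T$, which gives the stated factor.

Taking $x=E(T)$ and $n=1$ gives \eqref{eq:marg} with $e^\omega=E'(T+\delta)/E'(T)$. The bound on $\omega$ holds because $(\log E')'=\Phi'(E)$ lies in $[-1,\ell(E(T))]$ on $[T,\infty)$. Differentiating at $\theta=0$,
\[
\bE^T[M(y)-1]=(1-y)\frac{\Phi'(y)-\Phi'(E(T))}{\Phi(y)}\le\frac1y+\frac1{\Phi(y)},
\]
which implies \eqref{eq:mean}.
\end{proof}

\subsection{The genealogy given the population}
Let $\mathcal G$ be generated by the times and offspring numbers of all deaths up to time $T-\eps$.

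\begin{lemma}\label{lem:hyper}
Under $\bP^T$ and given $\mathcal G$, the ancestry of a uniform sample evolves backwards as follows. At a death that produces $j$ children and leaves $n$ particles alive, the children form a uniform $j$-subset of these $n$ particles, independently of what has been traced so far. The lineages in this subset merge. In particular, the probability of a merger at this event is at most $\binom k2\frac{j(j-1)}{n(n-1)}$.
\end{lemma}

\begin{proof}
Under $\bP$ and given $\mathcal G$, the successive dying particles are chosen uniformly and independently. The density \eqref{eq:density} is $\mathcal G$-measurable, so the same is true under $\bP^T$. Number the living particles uniformly at random after each event. The maps that send each particle to its predecessor are then conditionally independent, and the law of each is invariant under renumbering.
\end{proof}

\section{Proofs of Theorems \ref{thm:pop} and \ref{thm:zero}: The population size}\label{sec:pop}

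\subsection{Positive index}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
Fix a compact interval $I$ and $\theta>0$. The error terms below are uniform over $s\le t$ in $I$. Let $J(w):=\int_1^wa^{-\alpha}\dd a$. This function increases strictly to infinity, and
\[
J(1+u_t(\theta))=e^{-t}J(1+\theta).
\]
By the uniform convergence theorem for regularly varying functions,
\begin{equation}\label{eq:J}
\ell(x)\int_x^{wx}\frac{\dd z}{\Phi(z)}=\int_1^w\frac{\Phi(x)}{\Phi(ax)}\,\dd a\longrightarrow J(w)\qquad\text{as }x\downarrow0,
\end{equation}
locally uniformly in $w\ge1$.

Apply Lemma \ref{lem:trans} with $x=x_s$, $y=x_t$, and $\theta x_t$ in place of $\theta$. Then $\lambda=(1+\theta+o(1))x_t$. Using \eqref{eq:J} at $x_t$, and the definition of a clock,
\[
\ell(x_s)\int_{x_s}^v\frac{\dd z}{\Phi(z)}
=\frac{\ell(x_s)}{\ell(x_t)}\bigl(J(1+\theta)+o(1)\bigr)
=e^{-(t-s)}J(1+\theta)+o(1).
\]
Using \eqref{eq:J} at $x_s$, we get $v=(1+u_{t-s}(\theta)+o(1))x_s$. The two levels $x_s$ and $x_t$ have been compared only through $\ell$. This is why the argument covers $\alpha=1$, where $x_t/x_s\to0$ for $s<t$.

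Since $u_{t-s}(\theta)$ is bounded away from zero, \eqref{eq:trans} now gives
\begin{equation}\label{eq:uniform}
\bE^T\bigl[e^{-\theta Z_t^\eps}\mid Z^\eps_s=z\bigr]
=e^{-zu_{t-s}(\theta)}\Bigl(\frac{1+u_{t-s}(\theta)}{1+\theta}\Bigr)^\alpha+o(1),
\end{equation}
uniformly also in $z$.

For each $A$ we eventually have $E(T)>x_{-A}$, so $\ell(E(T))=o(\ell(x_t))$. Also $\delta=O(1/\ell(x_t))$. Hence $\omega\to0$ in \eqref{eq:marg}, and $\bE^T[e^{-\theta Z^\eps_t}]\to(1+\theta)^{-\alpha}$. Conditioning successively and using \eqref{eq:uniform} proves convergence of the finite-dimensional distributions.

For tightness put $Y^\eps:=e^{-Z^\eps}$. Let $\sigma$ be a stopping time with values in $I$, and let $h=h(\eps)\to0$. Expand the square below and apply the strong Markov property, with \eqref{eq:uniform} for $\theta=1,2$ on a slightly larger interval. This gives
\[
\bE^T\bigl[(Y^\eps_{\sigma+h}-Y^\eps_\sigma)^2\bigr]\to0,
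\]
because the right side of \eqref{eq:Zsemigroup} tends to $e^{-\theta z}$ uniformly in $z$ as $t\downarrow0$. By Aldous's criterion \cite{Aldous}, the bounded processes $Y^\eps$ are tight, so they converge to $e^{-Z}$. As $Z$ is locally bounded, we may take logarithms.
\end{proof}

We shall also need that
\begin{equation}\label{eq:positive}
\inf_{t\in I}Z_t>0\quad\text{almost surely, for every compact interval }I.
\end{equation}
Indeed, on $I$ the CBI dominates a branching process $Y$ without immigration, started from a positive value. The process $e^tY_t$ is a nonnegative martingale. It is almost surely positive at the right end of $I$, since $u_t(\infty)=\infty$. Hence its infimum over $I$ is positive.

\subsection{Index zero}
We first show that families off the spine are frozen on the scale at which they are born.

\begin{lemma}\label{lem:frozen}
Assume $(\mathrm R_0)$ and fix $C<\infty$. Let $D_y$ be the number of descendants at level $y$ of $n$ nonspine particles alive at level $x$. Then
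\[
\sup_{0<y\le x}x|D_y-n|\to0
\]
in probability as $x\downarrow0$, uniformly over $n\le C/x$.
\end{lemma}

\begin{proof}
For $\theta>0$ put $\lambda(y):=E(G(y)+G(\theta x))$. By Lemma \ref{lem:trans},
\[
\mathcal M^\theta_y:=\Bigl(\frac{1-\lambda(y)}{1-y}\Bigr)^{D_y}
\]
is a bounded martingale as $y$ decreases. By Karamata's theorem and monotonicity, $G(ax)/G(x)\to a$ uniformly on compact subsets of $[0,\infty)$. So $\lambda(y)=y+\theta x+o(x)$ uniformly in $y\le x$. It follows that $\mathcal M_y^\theta=e^{-\theta xD_y}+o(1)$, with a deterministic error bound that is uniform in $y$. Therefore
\[
\bE^T[(\mathcal M^1_y)^2]=\bE^T[\mathcal M^2_y]+o(1)=e^{-2nx}+o(1)=(\mathcal M_x^1)^2+o(1).
\]
Doob's $L^2$ inequality gives $\sup_y|e^{-xD_y}-e^{-nx}|\to0$ in probability. Since $nx\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(1) By \eqref{eq:rates}, the levels and sizes $(x,j)$ of the spinal litters form a Poisson process with intensity $jp_j(1-x)^{j-1}\dd x/\Phi(x)$. Fix $s<t$ and $\theta\ge0$, and let $\lambda(x):=1-(1-x)^{1+\theta}$. As $x\downarrow0$ we have $\lambda'(x)\to1+\theta$, $\Phi(\lambda(x))\sim\Phi(x)$, and $f'(1-\lambda)\sim\Phi'(\lambda)$. Hence
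\[
\int_{x_t}^{x_s}\sum_jjp_j(1-x)^{(1+\theta)(j-1)}\frac{\dd x}{\Phi(x)}
\sim\frac1{1+\theta}\log\frac{\Phi(\lambda(x_s))}{\Phi(\lambda(x_t))}
\longrightarrow\frac{t-s}{1+\theta}.
\]
So the intensity of the marks $-(j-1)\log(1-x)$ over clock times $[s,t]$ converges weakly to $(t-s)e^{-w}\dd w$. These marks are asymptotically equivalent to $xj$, which proves (1).

(2) Work on clock times $[-A,A]$. By (1), the number of spinal litters in this window is tight. Their times are separated from each other and from $-A$ in probability, and the marks $x_{t_i}K_i$ are tight in $(0,\infty)$. As $\Phi$ is slowly varying, $x_t/x_s\to0$ uniformly over $s,t$ in the window with $t-s$ bounded below. Thus each litter is negligible compared with the next. By \eqref{eq:mean}, $x_{-A}M(x_{-A})$ is tight, so the population at clock time $-A$ is negligible compared with the first litter.

Condition on the litters and on $M(x_{-A})$. Apply Lemma \ref{lem:frozen} to the nonspine particles alive at clock time $-A$, and to the nonspine members of each litter. Summing these families gives $M(x_t)/K(t)\to1$ in probability, uniformly from the first litter in the window until $A$. Given a compact interval, this period contains it with probability close to one when $A$ is large.

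(3) Let $\zeta^\eps(t)$ be the clock time of the litter $K(t)$. By (1), (2) and slow variation,
\[
\bar p(M(x_t))\sim\Phi(1/K(t))\sim\Phi(x_{\zeta^\eps(t)})
\]
in probability, locally uniformly in $t$. Since $E'(\eps_t)=\Phi(x_t)$, we obtain $Z^\eps_t-e^{-(t-\zeta^\eps(t))}\to0$ in the same sense. Now (1) gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}: The genealogy of a sample}\label{sec:gen}

\subsection{Small litters do not cause mergers}
Convergence of paths controls the large litters. The next estimate controls the others, and needs no information on the tail of $K$.

\begin{lemma}\label{lem:small}
Assume $(\mathrm R_\alpha)$ with $\alpha>0$, and fix $A>0$ and $\delta\in(0,1)$. Let $S^\eps_\delta$ be the sum of $x^2j(j-1)$ over all deaths in clock times $[-A,0]$ whose level $x$ and offspring number $j$ satisfy $xj\le\delta$. Then
\[
\limsup_{\eps\downarrow0}\bE^T[S^\eps_\delta]\le12e^A\delta.
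\]
\end{lemma}

\begin{proof}
If $w\le1/2$ and $2\le j\le1/w$, then $(1-w)^{j-2}\ge1/4$. Therefore
\[
\sum_{j\le1/w}j(j-1)p_j\le4f''(1-w)=-4\Phi''(w).
\]
By \eqref{eq:mean}, $\bE^T[x(M(x)+j-1)]\le3$ when $xj\le\delta$. So \eqref{eq:rates} and the compensation formula give, for small $\eps$,
\[
\bE^T[S_\delta^\eps]
\le12\int_{x_0}^{x_{-A}}\frac{-\Phi''(x/\delta)}{\ell(x)}\,\dd x
\le\frac{12\,\delta\,\Phi'(x_0/\delta)}{\ell(x_{-A})}
\le12\,\delta\,\frac{\ell(x_0)}{\ell(x_{-A})}.
\]
The last ratio tends to $e^A$.
\end{proof}

\subsection{Convergence and identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:gen} for $\alpha>0$]
Fix $A$ and $\delta$. Let $\pi^{\eps,\delta}$ be obtained from the description in Lemma \ref{lem:hyper} by suppressing all events with $xj\le\delta$. Let $\pi^\delta$ be obtained from $\pi$ by suppressing the jumps of $R$ of size at most $\delta$.

By Theorem \ref{thm:pop} and Skorokhod representation, we may suppose that $Z^\eps\to Z$ almost surely on $[-A,0]$. The limit has no jump at the endpoints and no jump of size exactly $\delta$. Hence the finitely many retained events converge to the jumps of $Z$ larger than $\delta$, together with their times and the values before and after them. By \eqref{eq:positive}, at each such event $n\to\infty$ and $j/n$ converges to the relative jump $v$. Sampling without replacement therefore converges to independent marking with probability $v$. This proves that $(R^\eps,\pi^{\eps,\delta})\Rightarrow(R,\pi^\delta)$ on $[0,A]$.

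On the event $\{\inf_{[-A,0]}Z^\eps\ge\eta\}$, Lemma \ref{lem:hyper} bounds the conditional probability that $\pi^\eps$ and $\pi^{\eps,\delta}$ differ on $[0,A]$ by $k^2S^\eps_\delta/\eta^2$. By Lemma \ref{lem:small} and \eqref{eq:positive}, this probability is negligible when we let $\eps\downarrow0$, then $\delta\downarrow0$, then $\eta\downarrow0$. In the limit process, the sum of $v^2$ over the jumps in $[0,A]$ is finite, by \eqref{eq:generator} and \eqref{eq:positive}. So $\pi$ is well defined, and $\pi^\delta=\pi$ on $[0,A]$ with probability tending to one as $\delta\downarrow0$. This proves the convergence.

Statement (1) is \cite[Theorem 2.5]{HJP}. For (2) we follow the same computation at $\alpha=1$. By \eqref{eq:generator}, $Z$ jumps from $z$ to $y>z$ with density $y(y-z)^{-2}e^{-(y-z)}$, and its stationary density is $e^{-z}$. For a nonnegative function $g$ and nonnegative functionals $\Xi_t$ of the future path, the compensation formula and the strong Markov property give
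\[
\bE\sum_{t:\,Z_t\neq Z_{t-}}g(Z_{t-},Z_t)\,\Xi_t(Z_{t+\cdot})
=\int\dd t\;\bE\Bigl[\Xi_t(Z_{t+\cdot})\int_0^{Z_t}g(z,Z_t)\frac{Z_t\,\dd z}{(Z_t-z)^2}\Bigr].
\]
Substitute $z=(1-v)Z_t$. We find that the relative jumps $(t,v)$ of $R$ have the deterministic compensator $\dd t\,v^{-2}\dd v$ on $(0,\infty)\times(0,1)$. They therefore form a Poisson process, and $\pi$ is the Poisson construction of the Bolthausen--Sznitman coalescent \cite{Pitman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen} for $\alpha=0$]
Consider the last event before time $T-\eps$ at which the population more than doubles. This event is determined by $\mathcal G$. By Theorem \ref{thm:zero} and its proof, with probability tending to one it is the spinal litter $K(0)$, and the fraction $j/n$ at this event tends to one. From then until $T-\eps$ the population is uniformly $(1+o(1))K(0)$.

Childless deaths occur at rate at most $2$ per particle, and the remaining real time tends to zero in probability. Conditioning on the spinal litters and stopping when the population exceeds $2K(0)$, we see that the number of such deaths is $o(K(0))$ in probability. Hence the sum of $j-1$ over all subsequent events with $j\ge2$ is also $o(K(0))$, and so the sum of $j(j-1)/(n(n-1))$ tends to zero in probability.

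By Lemma \ref{lem:hyper}, with probability tending to one the lineages stay distinct until the spinal litter, where they all merge. Its clock time converges, jointly with $Z^\eps$, to $\zeta(0)$, and $-\zeta(0)$ is standard exponential.
\end{proof}

\section{Proof of Theorem \ref{thm:class}: Regular variation is necessary}\label{sec:class}

Theorems \ref{thm:pop} and \ref{thm:zero} show that (a) implies (b). The limit $\pi$ in Theorem \ref{thm:gen} reaches a single block in finite time; for $\alpha\in(0,1)$ this holds because its speed is stationary and positive. So (a) implies (c), and clearly (c) implies (d). We now prove that each of (d) and (b) implies (a), and then identify all limits. Throughout this section $T$ is fixed.

\subsection{Three particles}\label{sec:three}
Let $x=E(\eps)$, and let $P_\eps$ be the $\bP^T$-probability that $N_{T-\eps}\ge3$ and the $3$-sample is binary. By \eqref{eq:marg} with fixed small $\theta$, we have $N_{T-\eps}\to\infty$ in probability. So (d) says that $P_\eps$ converges. Put
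\[
H(x):=\int_x^{\bar x}(\lambda-x)\frac{\Phi'(\lambda)^2}{\Phi(\lambda)^3}\,\dd\lambda.
\]

\begin{lemma}\label{lem:three}
For every explosive law, $P_\eps-\frac32\Phi(x)H(x)\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Let $B_t$ be the number of ordered binary triples of distinct particles alive at time $t$. For $\lambda\in(0,1)$ put $\beta_t(\lambda):=\bE[B_t(1-\lambda)^{N_t-3};N_t<\infty]$. At the first death in the tree, a binary triple either lies in one subtree or splits into a pair and a singleton. This gives
\[
\partial_t\beta_t=\Phi'(V_t)\beta_t+3\Phi''(V_t)V_t'V_t'',\qquad\beta_0=0.
\]
We also have $\partial_tV_t'=\Phi'(V_t)V'_t$ and $\partial_tV''_t=\Phi'(V_t)V_t''+\Phi''(V_t)(V_t')^2$. Direct substitution shows that the solution is $\beta_t=\frac32(V_t'')^2/V_t'$. By \eqref{eq:V}, for $\lambda<x_*$,
\[
\beta_t(\lambda)=\frac32\,\frac{\Phi(V_t(\lambda))\bigl(\Phi'(\lambda)-\Phi'(V_t(\lambda))\bigr)^2}{\Phi(\lambda)^3}.
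\]

For $n\ge3$ we have $\int_x^1(\lambda-x)(1-\lambda)^{n-3}\dd\lambda=(1-x)^{n-1}/((n-1)(n-2))$. Together with \eqref{eq:density}, this yields the exact formula
\[
P_\eps=\frac{\Phi(x)}{E'(T)}\int_x^1(\lambda-x)\,\beta_{T-\eps}(\lambda)\,\dd\lambda.
\]
As $(\lambda,\eps)\to(0,0)$ we have $V_{T-\eps}(\lambda)\to E(T)$, so $\beta_{T-\eps}(\lambda)\sim\frac32E'(T)\Phi'(\lambda)^2/\Phi(\lambda)^3$. For any fixed $\lambda_0>0$, the range $\lambda\ge\lambda_0$ contributes $O(\Phi(x))=o(1)$ to both $P_\eps$ and $\Phi(x)H(x)$. Since $P_\eps\le1$, the lemma follows.
\end{proof}

\begin{proposition}
If $\Phi(x)H(x)\to c<\infty$ as $x\downarrow0$, then $(\mathrm R_\alpha)$ holds and $c=\alpha/(1+\alpha)$. Hence \textup{(d)} implies \textup{(a)}, and the limit in \textup{(d)} is $3\alpha/(2+2\alpha)$.
\end{proposition}

\begin{proof}
Suppose first that $c=0$. By \eqref{eq:concave} and the Cauchy--Schwarz inequality,
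\[
\Phi(x)H(x)\ge\frac x4\int_{2x}^{4x}\Bigl(\frac{\Phi'}{\Phi}\Bigr)^2\dd\lambda
\ge\frac18\Bigl(\log\frac{\Phi(4x)}{\Phi(2x)}\Bigr)^2.
\]
So $\Phi(2x)/\Phi(x)\to1$, and $(\mathrm R_0)$ follows by monotonicity.

Now let $c>0$. Put $D:=-H'=\int_x^{\bar x}(\Phi')^2\Phi^{-3}\dd\lambda$. Use $w=1/\Phi(x)$ as the variable, so that $H\sim cw$ as $w\to\infty$. Then
\[
r:=\frac{\dd H}{\dd w}=\frac{D}{w^2\Phi'},\qquad\frac{\dd D}{\dd w}=w\Phi'.
\]
The denominator $w^2\Phi'$ increases with $w$, so $\dd r/\dd w\le1/w$. Consequently, for $a>1$,
\[
\frac{H(aw)-H(w)}{(a-1)w}-\log a\;\le\; r(w)\;\le\;\frac{H(w)-H(w/a)}{(1-1/a)w}+\log a.
\]
Letting $w\to\infty$ and then $a\downarrow1$ gives $r\to c$.

Return to the variable $x$. We have
\[
\frac HD=\frac{\Phi H}{r}\cdot\frac\Phi{\Phi'}\sim\frac{\Phi}{\Phi'}\to0,
\qquad
\Bigl(\frac HD\Bigr)'=-1+\frac{\Phi H}{r^2}\to\frac1c-1.
\]
Integrating from zero gives $\Phi(x)/(x\Phi'(x))\to1/c-1$. This limit is at least $1$ by concavity. So $(\mathrm R_\alpha)$ holds with $1/\alpha=1/c-1$.
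\end{proof}

\subsection{Ranks}
We turn to the implication from (b) to (a). The first step removes the unknown normalisations. Let $\widehat F_x$ be the distribution function of $M(x)$ under $\bP^T$, and call $Q(x):=\widehat F_x(M(x))$ the \emph{rank} of the population.

Let $W$ be a nontrivial scaling limit. Let $Q_t$ be the distribution function of $W_t$ evaluated at $W_t$, so that $Q_t$ is uniform on $[0,1]$. Since $W_t$ has no atoms, the distribution function of $h_{\eps,t}(N_{T-\sigma_\eps(t)})$ converges uniformly, and its largest atom tends to zero. Ranks computed before and after applying $h_{\eps,t}$ differ by at most that atom. Therefore, in finite-dimensional distributions,
\begin{equation}\label{eq:ranks}
\bigl(Q(E(\sigma_\eps(t)))\bigr)_{t\ge0}\Longrightarrow(Q_t)_{t\ge0}.
\end{equation}
Taking $t=0$, we also see that the largest atom of $M(x)$ tends to zero as $x\downarrow0$.

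The process $(Q_t)$ is continuous in probability, and $\bP(Q_t\ne Q_0)>0$ for some $t$. By approaching the infimum of such $t$, we can fix times $t_1,t_2,\dots$ such that
\begin{equation}\label{eq:ti}
\bP(Q_{t_i}\ne Q_0)>0\ \text{ for all }i,\qquad Q_{t_i}\to Q_0\ \text{ in probability}.
\end{equation}

For a random pair $(X,Y)$ with independent copy $(X',Y')$, define the discordance
\[
\Delta(X,Y):=\bP(X\le X',\,Y\ge Y').
\]
It does not change when $X$ and $Y$ are replaced by their ranks. It is continuous under convergence in distribution to a pair with atomless marginals.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}
\item If $x\ge y\ge y'$, then $\Delta(M(x),M(y'))\ge\frac12\Delta(M(x),M(y))$.
\item Assume \textup{(b)}. For each $\eta>0$, as $x\downarrow0$ and uniformly in $y\le x$,
\[
\bP^T\Bigl(Q(y)<\frac{\Phi(y)}{\Phi(x)}Q(x)-\eta\Bigr)\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
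(1) By Lemma \ref{lem:trans}, the transition kernel of $M$ is stochastically increasing in the starting state. So if one of two independent copies is at least as large as the other at level $y$, it has conditional probability at least $1/2$ of being so at level $y'$.

(2) Fix $r\in(1-x_*,1)$, so that $f(r)<r$. By \eqref{eq:rates} and the inequality $(j-1)(r^{j-1}-1)\le0$, the drift of $r^{N}$ at level $x$ and state $n$ is
\[
r^n\sum_j(n+j-1)p_j(1-x)^{j-1}(r^{j-1}-1)
\le nr^n\Bigl(\frac{f(r(1-x))}{r(1-x)}-\frac{f(1-x)}{1-x}\Bigr).
\]
This is negative for small $x$. So $r^N$ is a supermartingale at small levels, and
\begin{equation}\label{eq:drawdown}
\bP^T(M(y)<M(x)-m)\le r^m,\qquad m\geq1.
\end{equation}

Next, $\bP(N_{t+h}=n)\ge e^{-h}\bP(N_t=n)$, because the first particle may survive for a time $h$. Inserting this in \eqref{eq:density} gives
\[
\widehat F_y\ge e^{-G(x)}\frac{\Phi(y)}{\Phi(x)}\widehat F_x.
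\]
Since the largest atom of $M(x)$ tends to zero, $\widehat F_x(M(x)-m)=Q(x)-o(1)$ for fixed $m$. Combine these facts with \eqref{eq:drawdown} and let $m\to\infty$.
\end{proof}

\subsection{Subsequential limits}
Suppose, for a contradiction, that (b) holds and (a) fails. Then $\iota(x):=x\Phi'(x)/\Phi(x)\in[0,1]$ does not converge as $x\downarrow0$. Take any $\gamma$ strictly between its lower and upper limits. There are $\xi_n\downarrow0$ with $\iota(\xi_n)=\gamma$ and $\iota'(\xi_n)\le0$.

By \eqref{eq:concave} and concavity, along a subsequence
\[
\Phi(a\xi_n)/\Phi(\xi_n)\to\phi(a)
\]
locally uniformly in $a>0$. The Bernstein functions $a\mapsto(1-f(e^{-a\xi_n}))/\Phi(\xi_n)$ have the same limit. A pointwise limit of Bernstein functions is Bernstein \cite[Chapter 3]{SSV}, so
\[
\phi(a)=\kappa+da+\int_{(0,\infty)}(1-e^{-au})\,\Pi(\dd u)
\]
for some $\kappa,d\ge0$ and some L\'evy measure $\Pi$. The first two derivatives also converge, because $\Phi$ is concave and $\Phi'$ is convex. Thus
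\begin{equation}\label{eq:crossing}
\phi(1)=1,\qquad\phi'(1)=\gamma,\qquad\frac{\dd}{\dd a}\frac{a\phi'(a)}{\phi(a)}\Big|_{a=1}=\gamma-\gamma^2+\phi''(1)\le0.
\end{equation}
In particular $\Pi\ne0$, and $\phi''<0$ everywhere.

Let $U$ be the potential measure of the possibly killed subordinator with exponent $\phi$, so that $\int e^{-az}U(\dd z)=1/\phi(a)$. Define the probability measures
\[
\mu_a(\dd z):=\phi(a)e^{-az}U(\dd z),\qquad a>0,
\]
with distribution functions $F_a$ and left-continuous quantile functions $F_a^{-1}$. The support of $U$ is an additive semigroup containing a positive point, so it is unbounded.

By \eqref{eq:marg}, $\xi_nM(b_n\xi_n)\Rightarrow\mu_b$ whenever $b_n\to b>0$. Let $0<b<a$. By \eqref{eq:trans}, the conditional Laplace transform of $\xi_nM(b_n\xi_n)$ given $\xi_nM(a\xi_n)=z$ converges, uniformly in $z$, to that of a probability kernel $P_{a,b}$:
\begin{equation}\label{eq:Pab}
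\int e^{-\theta y}P_{a,b}(z,\dd y)=e^{-z(v-a)}\frac{\phi(b)\phi(v)}{\phi(b+\theta)\phi(a)}.
\end{equation}
Here $v=v(\theta)$ is defined by
\[
\int_{b+\theta}^{v}\frac{\dd\lambda}{\phi(\lambda)}=\int_b^a\frac{\dd\lambda}{\phi(\lambda)}=:s(a,b).
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item The smallest point in the support of $P_{a,b}(z,\cdot)$ is $e^{d\,s(a,b)}z$. If $z>0$, the support is unbounded.
\item If $y>z\ge0$ and $\Pi(\{y-z\})=0$, then as $b\uparrow a$,
\[
\frac{P_{a,b}(z,(y,\infty))}{s(a,b)}\longrightarrow\Lambda_a(z,y):=\int_{(y-z,\infty)}(z+u)e^{-au}\,\Pi(\dd u).
\]
The left side stays bounded, uniformly for $z$ in compact subsets of $[0,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\theta\to\infty$ we have $v/\theta\to e^{d\,s(a,b)}$, since $\phi(\lambda)/\lambda\to d$. The fraction in \eqref{eq:Pab} stays between two positive constants. This identifies the smallest point. The factor $e^{-z(v-a)}$ is the limiting contribution of the nonspine particles. It is a Laplace transform for every $z$, so the corresponding law is infinitely divisible. For $z>0$ it is nondegenerate, because
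\[
v''=v'\,\frac{\phi'(v)-\phi'(b+\theta)}{\phi(b+\theta)}<0.
\]
Its support is therefore unbounded.

(2) Let $Y$ have law $P_{a,b}(z,\cdot)$, so that $Y\ge z$ by (1). Expanding \eqref{eq:Pab} to first order in $s(a,b)$ gives, locally uniformly in $z$,
\begin{align*}
\frac{\bE[1-e^{-\theta(Y-z)}]}{s(a,b)}
&\longrightarrow z\bigl(\phi(a+\theta)-\phi(a)\bigr)+\phi'(a)-\phi'(a+\theta)\\
&=dz\theta+\int(1-e^{-\theta u})(z+u)e^{-au}\,\Pi(\dd u).
\end{align*}
After division by $\theta$, the left side is the Laplace transform of the monotone function $u\mapsto\bP(Y-z>u)/s(a,b)$. The continuity theorem therefore gives convergence of these tails at continuity points. The bound is Markov's inequality with $\theta=1$.
\end{proof}

The next lemma says that the single sequence of pairs $(Q_0,Q_{t_i})$ describes the kernels $P_{a,b}$ for \emph{every} $a$. The rest of the proof exploits this constraint.

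\begin{lemma}\label{lem:link}
For every $a>0$ there are numbers $b_i=b_i(a)<a$ with $b_i\to a$ such that the following hold for all large $i$.
\begin{enumerate}
\item $Q_{t_i}\ge\dfrac{\phi(b_i)}{\phi(a)}Q_0$ almost surely.
\item Given $Q_0$, the variable $F_{b_i}^{-1}(Q_{t_i})$ has law $P_{a,b_i}(F_a^{-1}(Q_0),\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:ranks} along $\eps=G(a\xi_n)$. After a diagonal extraction, $E(\sigma_\eps(t_i))/\xi_n\to b_i\in[0,a]$ for each $i$. If $b_i>0$, then (1) follows from Lemma \ref{lem:ranks}(2). If $b_i=a$, then (1) forces the two uniform variables to be equal, contrary to \eqref{eq:ti}. So $b_i<a$.

Fix $b\in(0,a)$. Let $(X,Y)$ have law $\mu_a(\dd z)P_{a,b}(z,\dd y)$, and let $(X',Y')$ be an independent copy. If $b_i<b$, then Lemma \ref{lem:ranks}(1) gives
\[
\Delta(Q_0,Q_{t_i})\ge\tfrac12\liminf_n\Delta\bigl(M(a\xi_n),M(b\xi_n)\bigr)\ge\tfrac12\bP(X<X',\,Y>Y').
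\]
The right side is positive, by Lemma \ref{lem:kernel}(1) and because $\mu_a$ has unbounded support. By \eqref{eq:ti}, the left side tends to zero as $i\to\infty$. Hence $b_i\to a$.

Finally, $M(x)=\widehat F_x^{-1}(Q(x))$. The rescaled quantile functions converge at the continuity points of their limits, and the limiting ranks are uniform. So the two rescaled populations converge, jointly with their ranks, to $F_a^{-1}(Q_0)$ and $F_{b_i}^{-1}(Q_{t_i})$. The uniform convergence to \eqref{eq:Pab} then gives (2).
\end{proof}

\subsection{Rigidity}
We consider three cases for $\phi$.

\begin{lemma}\label{lem:bounded}
The function $\phi$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that $\phi(\infty)<\infty$. Then $\mu_a(\{0\})=q_a:=\phi(a)/\phi(\infty)$. Also $P_{a,b}(z,\{0\})$ equals $\phi(b)/\phi(a)$ if $z=0$, and vanishes otherwise.

Fix $a$ and a large $i$. Put $b=b_i(a)$, $\rho=\phi(b)/\phi(a)$ and $B=\{Q_{t_i}\le q_b\}$. By Lemma \ref{lem:link}(2), $\bP(B\mid Q_0)=\rho\mathbf 1_{\{Q_0\le q_a\}}$. Thus
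\[
\bE[\rho Q_0;B]=\rho^2q_a^2/2=q_b^2/2=\bE[Q_{t_i};B].
\]
Together with Lemma \ref{lem:link}(1), this shows that
\begin{equation}\label{eq:line}
Q_{t_i}=\rho\,Q_0\quad\text{almost surely on }\{Q_{t_i}\le\rho q_a\}.
\end{equation}

Now take $a>1$, and compare \eqref{eq:line} for $a$ and for $1$. The two events overlap with positive probability, so for large $i$ they have the same constant $\rho=\rho_i$. Moreover $\rho_i\to1$. On $\{Q_0\le q_1\}$, the identity \eqref{eq:line} leaves only two possibilities: $Q_{t_i}\le\rho_iq_1$ or $Q_{t_i}>\rho_iq_a$.

Write $b=b_i(1)$. By Lemma \ref{lem:link}(2), $P_{1,b}(0,\cdot)$ gives no mass to the open interval $(0,F_b^{-1}(\rho_iq_a))$. Since $\mu_b$ stochastically dominates $\mu_1$, the right endpoint is at least $F_1^{-1}(\rho_iq_a)$. For $a$ large, this exceeds any prescribed number for all large $i$. But by Lemma \ref{lem:kernel}(2), there is a fixed compact subset of $(0,\infty)$ that is charged by $P_{1,b}(0,\cdot)$ for all $b$ near $1$. This is a contradiction.
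\end{proof}

Since $\phi$ is unbounded, $U([z,z+h])\le U([0,h])\le e/\phi(1/h)\to0$ as $h\downarrow0$. So $U$ has no atoms. Its support is a closed semigroup with arbitrarily small positive elements, and hence equals $[0,\infty)$. Each $F_a$ is therefore a homeomorphism from $[0,\infty)$ to $[0,1)$.

\begin{lemma}\label{lem:nodrift}
If $d=0$, then up to a dilation $\mu_a$ is determined by the law of $W$. In particular, up to a dilation it depends neither on $a$ nor on the choice of $\phi$.
\end{lemma}

\begin{proof}
Let $i$ be large and $b=b_i(a)$. By Lemmas \ref{lem:kernel}(1) and \ref{lem:link}(2), for almost every $q$ the smallest point in the support of $Q_{t_i}$ given $Q_0=q$ is
\[
F_b(F_a^{-1}(q))=\frac{\phi(b)}{\phi(a)}\int_0^q\exp\bigl\{(a-b)F_a^{-1}(p)\bigr\}\,\dd p.
\]
This continuous function of $q$ is determined by the law of $(Q_0,Q_{t_i})$. Since $F_a^{-1}(0)=0$, its derivative determines $(a-b)F_a^{-1}$, and $a-b>0$. To compare two pairs $(\phi,a)$, take $i$ large enough for both.
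\end{proof}

\begin{lemma}\label{lem:drift}
If $d>0$, then the measures $\mu_a$, $a>0$, are dilations of one another.
\end{lemma}

\begin{proof}
The potential measure of a possibly killed subordinator with positive drift has a continuous, strictly positive density on $[0,\infty)$; see \cite[Proposition 1.7]{Bertoin}. So for $a,\tilde a>0$, the map $g:=F_{\tilde a}^{-1}\circ F_a$ is a $C^1$ bijection of $[0,\infty)$ with $g'>0$ everywhere. We must show that $g$ is linear.

Fix $0<z_0<y$. We have $F_{b_i(a)}^{-1}(F_a(y))\to y$. So Lemmas \ref{lem:kernel}(2) and \ref{lem:link}(2), with dominated convergence, give
\[
\frac{\bP\bigl(Q_0\le F_a(z_0),\ Q_{t_i}>F_a(y)\bigr)}{s(a,b_i(a))}\longrightarrow\int_0^{z_0}\Lambda_a(z,y)\,\mu_a(\dd z).
\]
For the same reason, the same probability divided by $s(\tilde a,b_i(\tilde a))$ converges to
\[
\int_0^{z_0}\Lambda_{\tilde a}(g(z),g(y))\,\mu_a(\dd z).
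\]
Both limits are positive when $z_0$ is close to $y$. Hence $s(\tilde a,b_i(\tilde a))/s(a,b_i(a))$ converges to some $c\in(0,\infty)$, and
\begin{equation}\label{eq:conj}
\Lambda_a(z,y)=c\,\Lambda_{\tilde a}(g(z),g(y)),\qquad0<z<y.
\end{equation}
This holds first for almost every $z$, and then for all $z$ by left-continuity.

If $\Pi$ is finite, let $y\downarrow z$ in \eqref{eq:conj}. The left side becomes an affine function of $z$, and the right side a nonconstant affine function of $g(z)$. Since $g(0)=0$, the map $g$ is linear.

Suppose that $\Pi$ is infinite. Put $\bar\Pi(h):=\Pi((h,\infty))$ and $\mathcal I(\eta):=\int_0^\eta\bar\Pi(h)\,\dd h$. The function $\mathcal I$ is increasing and concave, and $\mathcal I(\eta)/\eta\to\infty$ as $\eta\downarrow0$. For fixed $z>0$, as $h\downarrow0$, \eqref{eq:conj} gives
\[
z\,\bar\Pi(h)=c\,g(z)\,\bar\Pi\bigl(g(z+h)-g(z)\bigr)+O(1).
\]
Integrating over $h\in(0,\eta)$ and changing variables, we obtain
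\[
\lim_{\eta\downarrow0}\frac{\mathcal I(g'(z)\eta)}{\mathcal I(\eta)}=\frac{zg'(z)}{c\,g(z)}.
\]

If $g'$ is not constant, it takes every value in some interval. Karamata's characterisation theorem \cite[Theorem 1.4.1]{BGT} says that if $\mathcal I(\lambda\eta)/\mathcal I(\eta)$ has a positive finite limit for all $\lambda$ in a set of positive measure, then the limit is $\lambda^\rho$ for all $\lambda>0$. Here $\rho\in[0,1]$ by concavity. Therefore
\[
g'(z)^{1-\rho}=c\,g(z)/z,\qquad z>0.
\]
If $\rho=1$, then $g$ is linear. If $\rho=0$, then $g$ is a multiple of $z^c$, and $g'(0)\in(0,\infty)$ forces $c=1$. If $0<\rho<1$, put $p=1/(1-\rho)>1$ and integrate $g'g^{-p}=c^pz^{-p}$ from $z$ to $\infty$. This gives $g(z)^{1-p}=c^pz^{1-p}$, so again $g$ is linear.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
The mean of $\mu_a$ is $\phi'(a)/\phi(a)$, and its variance is $-(\phi'/\phi)'(a)$. So the variance divided by the squared mean is
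\[
(\phi/\phi')'(a)=1-\frac{\phi(a)\phi''(a)}{\phi'(a)^2}>1.
\]
This ratio is invariant under dilations. By Lemmas \ref{lem:bounded}--\ref{lem:drift}, it equals a constant $\nu>1$ for all $a$. Hence $\phi(a)$ is proportional to $(a+a_0)^{1/\nu}$ for some $a_0\ge0$, and in particular $d=0$.

If $a_0>0$, then $a\phi'(a)/\phi(a)$ has a strictly positive derivative, which contradicts \eqref{eq:crossing}. So $a_0=0$ and $\gamma=1/\nu$. By Lemma \ref{lem:nodrift}, $\nu$ depends only on the law of $W$. But $\gamma$ was an arbitrary point of a nonempty open interval. This contradiction proves (a).
\end{proof}

\subsection{Identification of all limits}
It remains to prove the last assertion of Theorem \ref{thm:class}. Assume $(\mathrm R_\alpha)$, and let $W$ be a nontrivial scaling limit. Choose the clock that satisfies $\Theta(\eps_t)=e^t\Theta(\eps)$ exactly for $t\ge0$. Put
\[
\vartheta_\eps(t):=\log\bigl(\Theta(\sigma_\eps(t))/\Theta(\eps)\bigr),
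\]
which is nondecreasing in $t$ for small $\eps$.

We have $\Delta(Z_0,Z_1)>0$. Fix $t$. By continuity in probability, there is a partition $0=s_0<\dots<s_m=t$ with
\[
\Delta(Q_{s_{i-1}},Q_{s_i})<\tfrac12\Delta(Z_0,Z_1)\qquad\text{for all }i.
\]
Suppose that $\vartheta_\eps(s_i)-\vartheta_\eps(s_{i-1})\ge1$ along a sequence $\eps\downarrow0$. Apply Lemma \ref{lem:ranks}(1), together with Theorem \ref{thm:pop} or \ref{thm:zero} with $\sigma_\eps(s_{i-1})$ in place of $\eps$. This gives $\Delta(Q_{s_{i-1}},Q_{s_i})\ge\frac12\Delta(Z_0,Z_1)$, a contradiction. Hence $\vartheta_\eps(t)\le m$ for small $\eps$.

By Helly's theorem, along a subsequence $\vartheta_\eps$ converges pointwise to a finite nondecreasing function $\vartheta$. Since $Z^\eps\Rightarrow Z$ in the Skorokhod topology and $Z$ has no fixed discontinuities, $(Z^\eps_{\vartheta_\eps(t)})$ converges in finite-dimensional distributions to $(Z_{\vartheta(t)})$. Now $Z^\eps_{\vartheta_\eps(t)}$ is a nondecreasing function of $N_{T-\sigma_\eps(t)}$, and $Z$ has atomless marginals. The argument for \eqref{eq:ranks} therefore shows that $W$ and $(Z_{\vartheta(t)})$ have the same rank process in law. Take $h_t$ to be the quantile function of $W_t$ composed with the distribution function of $Z_0$. This completes the proof of Theorem \ref{thm:class}. \qed

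\begin{thebibliography}{99}

\bibitem{Aldous}
\textsc{Aldous, D.} (1978). Stopping times and tightness. \emph{Annals of Probability} \textbf{6}, 335--340.

\bibitem{AN}
\textsc{Athreya, K. B. and Ney, P. E.} (1972). \emph{Branching Processes}. Springer, Berlin.

\bibitem{BKR}
\textsc{Balkema, A. A., Kl\"uppelberg, C. and Resnick, S. I.} (1999). Limit laws for exponential families. \emph{Bernoulli} \textbf{5}, 951--968.

\bibitem{Bertoin}
\textsc{Bertoin, J.} (1999). Subordinators: examples and applications. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1997)}, Lecture Notes in Mathematics \textbf{1717}, Springer, 1--91.

\bibitem{BLG}
\textsc{Bertoin, J. and Le Gall, J.-F.} (2000). The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probability Theory and Related Fields} \textbf{117}, 249--266.

\bibitem{BGT}
\textsc{Bingham, N. H., Goldie, C. M. and Teugels, J. L.} (1987). \emph{Regular Variation}. Cambridge University Press.

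\bibitem{Birkner}
\textsc{Birkner, M., Blath, J., Capaldo, M., Etheridge, A. M., M\"ohle, M., Schweinsberg, J. and Wakolbinger, A.} (2005). Alpha-stable branching and beta-coalescents. \emph{Electronic Journal of Probability} \textbf{10}, 303--325.

\bibitem{Darling}
\textsc{Darling, D. A.} (1952). The influence of the maximum term in the addition of independent random variables. \emph{Transactions of the American Mathematical Society} \textbf{73}, 95--107.

\bibitem{FH}
\textsc{Foucart, C. and H\'enard, O.} (2013). Stable continuous-state branching processes with immigration and Beta--Fleming--Viot processes with immigration. \emph{Electronic Journal of Probability} \textbf{18}, no.~23.

\bibitem{FM}
\textsc{Foucart, C. and Ma, C.} (2016). Continuous-state branching processes, extremal processes and super-individuals. arXiv:1611.06178.

\bibitem{HJP}
\textsc{Harris, S. C., Johnston, S. G. G. and Pardo, J. C.} (2026). Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810.

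\bibitem{Johnston}
\textsc{Johnston, S. G. G.} (2019). The genealogy of Galton--Watson trees. \emph{Electronic Journal of Probability} \textbf{24}; arXiv:1709.08500.

\bibitem{JL}
\textsc{Johnston, S. G. G. and Lambert, A.} (2023). The coalescent structure of uniform and Poisson samples from multitype branching processes. \emph{Annals of Applied Probability} \textbf{33}, 4820--4857.

\bibitem{KW}
\textsc{Kawazu, K. and Watanabe, S.} (1971). Branching processes with immigration and related limit theorems. \emph{Theory of Probability and Its Applications} \textbf{16}, 36--54.

\bibitem{Labbe}
\textsc{Labb\'e, C.} (2013). Quasi-stationary distributions associated with explosive CSBP. \emph{Electronic Communications in Probability} \textbf{18}, no.~57.

\bibitem{LZ}
\textsc{Li, B. and Zhou, X.} (2019). On the explosion of a class of continuous-state nonlinear branching processes. arXiv:1910.05914.

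\bibitem{Pakes}
\textsc{Pakes, A. G.} (1993). Explosive Markov branching processes: entrance laws and limiting behaviour. \emph{Advances in Applied Probability} \textbf{25}, 737--756.

\bibitem{Pitman}
\textsc{Pitman, J.} (1999). Coalescents with multiple collisions. \emph{Annals of Probability} \textbf{27}, 1870--1902.

\bibitem{Sagitov}
\textsc{Sagitov, S. M.} (1995). On an explosive branching process. \emph{Theory of Probability and Its Applications} \textbf{40}, 575--577.

\bibitem{SSV}
\textsc{Schilling, R. L., Song, R. and Vondra\v cek, Z.} (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, Berlin.

\end{thebibliography}
\end{document}
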